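# A short proof of Willett's theorem on random graphs and higher index theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willett proved that for a random sequence of $d$-regular graphs, almost surely the coarse Baum–Connes assembly map is injective but not surjective, and the maximal assembly map is an isomorphism. Most of his proof constructs kernels that are of negative type on larger and larger scales. We show that the path metric is already such a kernel, because small balls contain at most one cycle. This gives a much shorter proof under a weaker growth hypothesis. It also yields a fibred coarse embedding into Hilbert space, answering a question of Willett.

## 1. The theorem

Fix $d\ge3$ and integers $a_n>d$ with $da_n$ even. Let $G_n$ be independent, uniformly random, simple $d$-regular graphs on $a_n$ vertices. Let $X=\bigsqcup V_n$ be the disjoint union of their vertex sets, with the path metric $\operatorname{dist}$. As in [W], different components are at infinite distance.

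A symmetric kernel $K$ vanishing on the diagonal has *negative type* on a finite set $Y$ if
$$\sum_{x,y\in Y}z_x\overline{z_y}\,K(x,y)\le0\qquad\text{whenever }z\in\mathbb C^Y\text{ and }\sum_x z_x=0 .$$
A sequence of graphs is *asymptotically embeddable* [W, Definition 1.4] if there are symmetric kernels $K_n$ on $V_n$ vanishing on the diagonal, numbers $R_n\to\infty$, and unbounded non-decreasing functions $\rho_\pm\ge 0$ such that:

- $\rho_-(\operatorname{dist})\le K_n\le\rho_+(\operatorname{dist})$;
- $K_n$ has negative type on every set of diameter at most $R_n$.

The *Cheeger constant* $h(G)$ is the minimum of $\#\{\text{edges leaving }S\}/|S|$ over nonempty sets $S$ containing at most half the vertices.

**Theorem 1.** *Suppose $\sum_n 1/a_n<\infty$. Then almost surely:*

**(a)** *$h(G_n)\ge\varepsilon$ for all large $n$, where $\varepsilon>0$ depends only on $d$.*

**(b)** *There are $R_n\to\infty$ such that $\operatorname{dist}$ has negative type on every subset of $V_n$ of diameter at most $R_n$. Thus the sequence is asymptotically embeddable, with $K_n=\operatorname{dist}$ and $\rho_\pm(t)=t$.*

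**(c)** *The coarse Baum–Connes assembly map of $X$ is injective and not surjective. The maximal coarse Baum–Connes assembly map of $X$ is an isomorphism.*

Finitely many $G_n$ may be disconnected. For the last sentence of (b), and in Section 4, we list their components as separate terms of the sequence. This does not change $X$.

### Previous work

Willett [W, Theorems 1.3 and 1.5] proved expansion, asymptotic embeddability and (c), assuming that $\sum a_n^{-1+r}<\infty$ for some $r>0$. To my knowledge his is the only proof in the literature. Building on Mendel and Naor [MN], it constructs the kernels in three stages.

1. Delete an edge from each short cycle. Compare the metric of the resulting graph of large girth with the original metric, away from the deleted edges.
2. Enlarge a neighbourhood of the deleted edges to a sparse subgraph of logarithmic diameter. Apply the Mendel–Naor theorem on embedding sparse graphs in $L^1$.
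3. Glue the two kernels. This uses Schoenberg's theorem to pass to positive type kernels, a partition of unity, and a series to return to negative type.

A Mayer–Vietoris variant is sketched in [W, Remark 5.5]. It still needs stages 1 and 2, and it leaves non-surjectivity unchecked.

### What is new

All three stages can be omitted. The definition tests only one small set at a time, that set sees at most one cycle, and a cycle has negative type just as a tree does. Nothing from [MN] and no lemma of [W] is used. The hypothesis is also weaker, allowing for example $a_n\sim n\log^2n$, and the kernel in (b) has no distortion.

The elementary ingredients are classical, and the contribution is to notice that they suffice. They are proved below. The only cited fact about random graphs is that the pairing model is simple with probability bounded below.

Part (c) follows from (a) and (b) by the standard argument of [HLS, FW, F], as in [W, §5]. It rests on the same two general $K$-theoretic results as there. I claim no novelty for that step, but give it in full.

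## 2. Two union bounds

Part (i) of the next lemma is well known; see [Wo], and compare the "bicycle-free" property in [MOP]. Expansion of random regular graphs is due to Bollobás [B2]. Both parts follow, with the error rate we need, from one formula.

**Lemma 2.** *Let $G$ be a uniformly random simple $d$-regular graph on $n$ vertices.*

*(i) For fixed $s$, the probability that some $s$ vertices span more than $s$ edges is $O(1/n)$.*

*(ii) For some $\varepsilon=\varepsilon(d)>0$, the probability that $h(G)<\varepsilon$ is $O(1/n)$.*

*Proof.* Give each vertex $d$ half-edges, and choose a uniformly random perfect matching of the $N=dn$ half-edges. The resulting multigraph is simple with probability tending to $e^{-(d^2-1)/4}$, and conditioned on being simple it is distributed as $G$ [B1]. So an event of probability $O(1/n)$ for the matching also has probability $O(1/n)$ for $G$.

Call a set of half-edges *closed* if it is a union of matched pairs. Every matching has exactly $\binom{N/2}{m}$ closed sets of size $2m$, and none of odd size. By symmetry, a given set of size $2m$ is closed with probability
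$$q_m=\binom{N/2}{m}\Big/\binom N{2m}\ \le\ \binom N{2m}^{-1/2}.\tag{1}$$
The inequality holds because $\binom{N/2}{m}^2\le\binom N{2m}$.

(i) For fixed $m$ we have $q_m=O(n^{-m})$. If $s$ vertices span more than $s$ edges, their $ds$ half-edges contain a closed set of size $2(s+1)$. The probability that this happens anywhere is at most $n^s\,2^{ds}q_{s+1}=O(1/n)$.

(ii) Choose $0<\varepsilon\le1/12$ with $(ed/\varepsilon)^\varepsilon\le2^{1/12}$. In a simple $d$-regular graph, a set of $s\le3$ vertices has at least $s(d-2)\ge s$ outgoing edges. So fix $4\le s\le n/2$, and put
$$b=\binom ns,\qquad T=\sum_{0\le j\le\varepsilon s}\binom Nj .$$
The standard bound $\sum_{j\le t}\binom Nj\le(eN/t)^t$, valid for real $0<t\le N$, and the inequality $n/s\ge2$ give
$$T\le(ed/\varepsilon)^{\varepsilon s}(n/s)^{\varepsilon s}\le(n/s)^{s/6}\le b^{1/6}.$$

Suppose that a set of $s$ vertices has $j\le\varepsilon s$ outgoing edges. There are $b$ choices for the set and at most $T$ choices for its outgoing half-edges. Its other $ds-j$ half-edges must form a closed set. Since
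$$b^3\le b^d\le\binom N{ds}\le\binom Nj\binom N{ds-j}\le T\binom N{ds-j},$$
by (1) they do so with probability at most $(T/b^3)^{1/2}$. The total probability for this $s$ is therefore at most
$$bT\,(T/b^3)^{1/2}=T^{3/2}b^{-1/2}\le b^{-1/4}.$$
Finally, for $n\ge16$,
$$\sum_{4\le s\le n/2}\binom ns^{-1/4}\le4\binom n4^{-1/4}+n\binom n8^{-1/4}=O(1/n).\qquad\square$$

## 3. The path metric is locally of negative type

The next lemma is a standard fact about $\ell^1$-metrics; see [DL]. Theorem 1 needs it only for graphs with at most one cycle.

**Lemma 3.** *Let $H$ be a finite connected graph whose cycles are pairwise vertex-disjoint. Then the path metric of $H$ has negative type.*

*Proof.* It suffices to find a map $f$ into a real Hilbert space with $\|f(x)-f(y)\|^2=\operatorname{dist}(x,y)$. Indeed, if $\sum z_x=0$, then in the complexification
$$\sum z_x\overline{z_y}\,\|f(x)-f(y)\|^2=-2\Big\|\sum z_xf(x)\Big\|^2\le0 .$$

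Such an $f$ clearly exists for a point or an edge. For a cycle of length $m$, regard the vertices as the integer points of $\mathbb R/m\mathbb Z$, and put
$$f(x)=2^{-1/2}\,\mathbf 1_{[x,\,x+m/2)}\in L^2(\mathbb R/m\mathbb Z).$$
This works because the half-circles starting at $x$ and $y$ have symmetric difference of length $2\operatorname{dist}(x,y)$.

Suppose two graphs with such maps are glued at a single vertex $o$. Translate both maps so that they vanish at $o$, and place them in orthogonal spaces. Every path between the two pieces passes through $o$, so by Pythagoras the combined map works. The graph $H$ is built from edges and cycles by such gluings. $\square$

**Proof of Theorem 1(a) and (b).** Apply Lemma 2 and the Borel–Cantelli lemma. Almost surely (a) holds, and so does the following statement.

> $(*)$ For every $s$ and all sufficiently large $n$, no set of at most $s$ vertices of $G_n$ spans more edges than it has vertices.

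Fix an integer $R\geq 0$, and take $n$ large enough for $(*)$ with $s=d^{2R+1}$. Let $Y\subseteq V_n$ have diameter at most $R$, and pick $x\in Y$. Let $H$ be the subgraph induced on the ball $B(x,2R)$.

The graph $H$ is connected and has at most $s$ vertices. By $(*)$ it has no more edges than vertices, so it has at most one cycle. A geodesic between two points of $Y$ stays in $B(x,2R)$, so the metrics of $H$ and $G_n$ agree on $Y$. By Lemma 3, $\operatorname{dist}$ has negative type on $Y$.

Now let $R_n$ be the largest integer $R\le n$ such that $\operatorname{dist}$ has negative type on all subsets of $V_n$ of diameter at most $R$. We have just shown that $R_n\to\infty$. $\square$

## 4. The assembly maps

This section is deterministic. We assume that the $G_n$ are connected and $d$-regular, that $|V_n|\to\infty$, and that (a) and (b) hold.

Let $\mathcal K$ denote the compact operators on $\ell^2(\mathbb N)$. The Roe algebra $C^*_r(X)$ and the maximal Roe algebra $C^*_{\max}(X)$ are the usual and maximal completions of the algebra of bounded, finite-propagation $X\times X$ matrices over $\mathcal K$. Both contain the ideal $I=\bigoplus_nM_{|V_n|}(\mathcal K)$. The assembly maps are
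$$\mu_\bullet:\ KX_*(X)=\lim_{R\to\infty}K_*(P_R(X))\longrightarrow K_*(C^*_\bullet(X)),\qquad\bullet\in\{r,\max\}.$$

Put $E_R=\{(x,y):\operatorname{dist}(x,y)\le R\}$. The coarse groupoid of [STY] is $\mathcal G=\bigcup_R\overline{E_R}\subseteq\beta(X\times X)$. Its unit space is $\beta X$, and its operations continuously extend $(x,y)(y,z)=(x,z)$ and $(x,y)^{-1}=(y,x)$. Let $\partial\mathcal G$ be its restriction to the closed invariant set $\beta X\setminus X$, and let $A=\ell^\infty(X,\mathcal K)/C_0(X,\mathcal K)$. We use two general results.

**Fact A** ([STY, §4], [HLS]; see [FW, §2]). *For either completion there is a commutative diagram*
$$\begin{array}{ccccc}
K_*(I)&\xrightarrow{\ u\ }&KX_*(X)&\xrightarrow{\ v\ }&K^{\rm top}_*(\partial\mathcal G;A)\\[2pt]
\big\|&&\big\downarrow{\scriptstyle\mu_\bullet}&&\big\downarrow{\scriptstyle\mu^\partial_\bullet}\\[2pt]
K_*(I)&\xrightarrow{\ \iota_*\ }&K_*(C^*_\bullet(X))&\xrightarrow{\ \pi_*\ }&K_*(A\rtimes_\bullet\partial\mathcal G).
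\end{array}$$
*Here $\iota$ is the inclusion, $\pi$ is restriction to the boundary, and $\mu^\partial_\bullet$ is the Baum–Connes map of $\partial\mathcal G$. The top row is part of a six-term exact sequence. For the maximal completion so is the bottom row, and the vertical maps form a morphism of these sequences.*

**Fact B** (Tu [T1]; see [STY, T2] for the passage to groupoids that are not second countable, and [F] for this application). *Suppose there is a proper continuous function $\ell:\partial\mathcal G\to[0,\infty)$ that vanishes on units, is invariant under inversion, and satisfies*
$$\sum_{i,j}c_ic_j\,\ell(\gamma_i^{-1}\gamma_j)\le0\tag{2}$$
*for all $\gamma_1,\dots,\gamma_m$ with a common range and all real $c_i$ with $\sum c_i=0$. Then $\mu^\partial_r$ and $\mu^\partial_{\max}$ are isomorphisms.*

**Proof of Theorem 1(c).**

*The hypothesis of Fact B.* The metric is bounded on each $E_R$, so it extends to a continuous function $\ell$ on $\mathcal G$. This function vanishes on units and is invariant under inversion. It is proper because $\{\ell\le R\}=\overline{E_R}$.

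To check (2), let $\gamma_1,\dots,\gamma_m\in\overline{E_R}$ have common range $\omega\in\beta X\setminus X$. Balls of radius $R$ have bounded size, so $E_R$ is a finite union of graphs of maps $X\to X$. Hence $\gamma_i=\lim_{x\to\omega}(x,t_i(x))$ for some maps $t_i$ that move points by at most $R$. Therefore
$$\sum c_ic_j\,\ell(\gamma_i^{-1}\gamma_j)=\lim_{x\to\omega}\sum c_ic_j\operatorname{dist}(t_i(x),t_j(x)).$$
The points $t_i(x)$ form a set of diameter at most $2R$. By (b), the sum on the right is at most $0$ for all but finitely many $x$. This proves (2), so both maps $\mu_\bullet^\partial$ are isomorphisms.

*The maximal map.* By Fact A and the five lemma, $\mu_{\max}$ is an isomorphism.

*Injectivity of $\mu_r$.* Since $\mu_r^\partial$ is injective and the top row is exact,
$$\pi_*\mu_r(z)=0\quad\Longrightarrow\quad z=u(w)\ \text{ and }\ \mu_r(z)=\iota_*(w)\ \text{ for some }w\in K_*(I).\tag{3}$$
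Elements of $C^*_r(X)$ are block diagonal, with one compact block for each $V_n$. Taking ranks of blocks defines a homomorphism $\tau:K_0(C^*_r(X))\to\prod_n\mathbb Z$. The composite $\tau\iota_*$ is the inclusion of $K_0(I)=\bigoplus_n\mathbb Z$. As $K_1(I)=0$, the map $\iota_*$ is injective in both degrees. By (3), so is $\mu_r$.

*Non-surjectivity of $\mu_r$.* By (a) and the discrete Cheeger inequality, $0$ is isolated in the spectrum of the graph Laplacian $\Delta$ on $\ell^2(X)$. Fix a rank-one projection $p_0\in\mathcal K$. Then
$$p=\chi_{\{0\}}(\Delta)\otimes p_0$$
belongs to $C^*_r(X)$. Its $n$th block has rank one, with all entries equal to $p_0/|V_n|$.

The diagonal of $p$ thus lies in $C_0(X,\mathcal K)$. So the canonical faithful conditional expectation $A\rtimes_r\partial\mathcal G\to A$ kills the projection $\pi(p)$, and hence $\pi(p)=0$. If $[p]$ were in the image of $\mu_r$, then by (3) it would be in the image of $\iota_*$. But $\tau[p]=(1,1,\dots)\notin\bigoplus_n\mathbb Z$. $\square$

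**Remark.** Many sources place the $V_n$ at finite distances tending to infinity. The proof covers that convention too. The ideal $I$ grows to all compact operators, while $\partial\mathcal G$ and $Q=C^*_r(X)/I$ are unchanged. We used $\tau$ only to show that $\iota_*$ is injective and misses $[p]$. Equivalently, the index map $K_1(Q)\to K_0(I)$ vanishes and $[p]\ne0$ in $K_0(Q)$. Both statements persist, since the new index map factors through the old one.

## 5. Two consequences

The proof of Theorem 1 is complete, and nothing in this section is needed for it.

First, [W, Corollary 1.6] follows just as it does there: if $a_n\to\infty$, then $X$ almost surely fails geometric property (T). That property passes to subsequences, so we may assume $\sum1/a_n<\infty$. It is then incompatible with the existence of the function $\ell$ above, by [WY, Theorem 8.2].

Second, Willett [W, Remark 5.4] left open whether random sequences have the stronger property of fibred coarse embeddability. The same two lemmas show that they do.

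**Proposition 4.** *If $\sum1/a_n<\infty$, then almost surely the coarse disjoint union of the $G_n$ admits a fibred coarse embedding into Hilbert space.*

*Proof.* By [CWY, Theorem 2.2], it suffices to find Galois covers $\widetilde G_n\to G_n$ with two properties.

1. The $\widetilde G_n$ embed coarsely in Hilbert space, with common control functions, equivariantly for affine isometric actions of the deck groups.
2. For each $R$ and all large $n$, the covering map is isometric on sets of diameter at most $R$.

Two distinct cycles of length at most $L$ that share a vertex form a subgraph with at most $2L$ vertices and more edges than vertices. So by $(*)$ there are $L_n\to\infty$ such that the cycles of $G_n$ of length at most $L_n$ are pairwise vertex-disjoint. Call these cycles *short*.

Collapse each short cycle to a point, take the universal cover of the resulting multigraph, and pull this cover back to $G_n$. The result is a Galois cover $\widetilde G_n$, which is a tree with some vertices blown up into cycles. In particular, its cycles are pairwise vertex-disjoint.

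Any finite subset of $\widetilde G_n$, together with geodesics between its points, lies in a finite connected subgraph. So the metric of $\widetilde G_n$ has negative type by Lemma 3. The metric is invariant under the deck group, so the GNS construction gives an equivariant map $f_n$ into Hilbert space with $\|f_n(x)-f_n(y)\|^2=\operatorname{dist}(x,y)$. This proves property 1.

A closed walk in $G_n$ of length at most $L_n$ reduces to a point by deleting backtracks and short cycles. Hence all its lifts are closed. Let $x,y\in\widetilde G_n$ be at distance at most $L_n/2$. Project a geodesic from $x$ to $y$, and return along a geodesic of $G_n$. This closed walk has length at most $L_n$, so the returning geodesic lifts to a path from $y$ to $x$. The covering map therefore preserves $\operatorname{dist}(x,y)$, which proves property 2. $\square$
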